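\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cox}{\mathsf{h}^\vee}
\newcommand{\Ad}{\mathrm{Ad}}

\title{A short proof of the Real Freed-Hopkins-Teleman Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact, simple and simply-connected Lie group with an involution. Fok's Real version of the Freed-Hopkins-Teleman Theorem describes the equivariant twisted $KR$-homology of $G$ in terms of the Verlinde algebra. We give a short proof of it. The summand of the coefficient ring which belongs to the level $k$ weights has a Bott exact sequence of its own, and a diagram chase shows that it maps isomorphically onto the twisted $KR$-homology. The ring structure and the Real Verlinde ideal are read off from this splitting. We also correct the list of generators of that ideal.
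\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact, simple and simply-connected Lie group. By the Freed-Hopkins-Teleman Theorem (FHT), the equivariant $K$-homology of $G$, twisted at level $k+\cox$, is the Verlinde algebra $R_k(G)=R(G)/I_k$ (cf. \cite{FHT1}, \cite{FHT2}, \cite{FHT3}, \cite{M}). Fok \cite{F2} refined FHT to Atiyah's $KR$-theory, using the anti-involution of $G$ attached to an involutive automorphism. He determined the twisted $KR$-homology as a module over $KR_*(\pt)$, identified its product with the fusion product, and presented it as a quotient of $KR^G_*(\pt)$ \cite[Corollary 5.7, Theorems 5.12 and 5.15]{F2}.

Fok starts from the complex FHT. He extends a structure theorem of Seymour \cite{Se} to twisted equivariant $KR$-theory by comparing two spectral sequences, and carries it over to homology by Poincar\'e duality, for which he develops Real $\mathrm{Spin}^c$ structures. An earlier computation of his uses Segal's spectral sequence and applies when $G$ has no representations of complex type (cf. \cite[Remark 5.16]{F2}).

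We also start from the complex FHT, but use neither spectral sequences nor duality. The coefficient ring $KR^G_*(\pt)$ is a direct sum of isotypic pieces, and so is its Bott exact sequence. Let $N$ be the sum of the pieces of level at most $k$. FHT says that the pushforward from the identity element is bijective on the complex counterpart of $N$. Since $\eta^3=0$, a diagram chase shows that it is bijective on $N$. This is the whole proof of the module theorem (Theorem \ref{module}). It also splits the quotient map, and the product (Theorem \ref{ring}) and the kernel (Theorem \ref{ideal}) follow from the splitting.

The principle that complexification detects isomorphisms in real $K$-theory is not ours. It appears in work of Bousfield \cite{Bou}, Karoubi \cite{Kar} and Boersema \cite{Boe}. Our Lemma \ref{chase} is due to Schick \cite[Lemma 3.1]{Sc}, who proves it with derived couples and applies it to the Baum-Connes map; we prove it directly. What we add is its application to the summand $N$, and the deductions made from that.

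One part of Fok's result needs a correction. When representations of complex type occur, the two lists of generators for the kernel printed in \cite[Theorem 5.15]{F2} can be too short, as Example \ref{counter} shows for $SU(3)$. Theorem \ref{ideal} gives lists which are valid for every $G$, involution and level. All the other assertions of the three results are proved as stated.

The paper is organized as follows. Section \ref{notation} fixes notation. Section \ref{homology} recalls the Bott sequence and the coefficient ring, and Section \ref{bundle} describes Real positive energy representations and the twist. The main results are proved in Section \ref{main}. The Appendix contains the proofs of two standard facts about Real representations.

\section{Notations, definitions and conventions}\label{notation}

We fix $G$ as above, an automorphism $\sigma_G$ with $\sigma_G^2=\mathrm{Id}$, and an integer $k\geq 0$. The Real $G$-space $G^-$ is $G$ with the conjugation action and the involution $a_G(g)=\sigma_G(g)^{-1}$. The identity element is $e$.

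Let $B$ be the basic inner product, $\alpha_{\max}$ the highest root, $\rho$ the half sum of the positive roots and $\cox$ the dual Coxeter number. A dominant weight $\lambda$ has \emph{level} $|\lambda|=B(\lambda,\alpha_{\max})$, and $W_\lambda$ is the irreducible representation with highest weight $\lambda$. Let $\Lambda_k^*$ be the finite set of dominant weights with $|\lambda|\leq k$. The Verlinde ideal $I_k\subset R(G)$ consists of the characters which vanish at the points $\exp B^\sharp\big((\lambda+\rho)/(k+\cox)\big)$, $\lambda\in\Lambda_k^*$.

We write $w\mapsto\bar w$ for the involution $W\mapsto\sigma_G^*\overline{W}$ of $R(G)$, and $W_{\bar\lambda}$ for the image of $W_\lambda$. The map $\lambda\mapsto\bar\lambda$ comes from a symmetry of the Dynkin diagram. Hence it is additive, permutes the fundamental weights and preserves the level. Let $P$ contain one weight from each two-element orbit in $\Lambda_k^*$.

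If $\bar\lambda\neq\lambda$, we say that $W_\lambda$ is of \emph{complex type}. If $\bar\lambda=\lambda$, there is an anti-unitary map $J$ of $W_\lambda$ with $Jg=\sigma_G(g)J$, and $J^2=\pm1$ by Schur's lemma. We put $d_\lambda=0$ if $J^2=1$ (\emph{real type}) and $d_\lambda=4$ if $J^2=-1$ (\emph{quaternionic type}). In the notation of \cite{F2}, $\bar\lambda$ is $\sigma_+(\lambda)$ and $J^2$ is $(k_0^2)^\lambda$.

All $K$-groups are graded modulo $8$. Thus
\[KR_*(\pt)=\Z[\eta,\mu]/(2\eta,\eta^3,\eta\mu,\mu^2-4),\qquad K_*(\pt)=\Z[\beta]/(\beta^4-1),\]
where $\eta$, $\beta$, $\mu$ have degrees $1$, $2$, $4$. For an abelian group $I$ we put $I[\beta]=I\otimes K_*(\pt)$. The equivariant coefficient rings are denoted by
\[\cR=KR^G_*(\pt),\qquad \cK=K^G_*(\pt)=R(G)[\beta].\]

\section{Twisted $KR$-homology}\label{homology}

\subsection{The Bott sequence}
Let $X$ be a compact Real $G$-manifold. Let $\cB$ be an equivariant Real Dixmier-Douady (DD) bundle over $X$, that is, a $G$-equivariant locally trivial bundle of algebras of compact operators with a compatible anti-linear involution. If $\mathsf{B}$ is its algebra of sections, then
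\[KR^G_q(X,\cB)=KKR^G_q(\mathsf{B},\C),\qquad K^G_q(X,\cB)=KK^G_q(\mathsf{B},\C).\]
We refer to \cite{Kas} for Kasparov theory with a compact Real group (see also \cite{Mo}). These groups are modules over $\cR$ and $\cK$ respectively.

The map $c\colon KR^G_*\to K^G_*$ forgets the Real structure. The realification $r\colon K^G_*\to KR^G_*$ adds to a cycle its conjugate. Both commute with pushforwards. For $a\in\cR$, $w\in\cK$, a Real class $x$ and a complex class $z$,
\begin{equation}\label{projection}
c(ax)=c(a)c(x),\qquad a\,r(z)=r(c(a)z),\qquad r(w)x=r(w\,c(x)).
\end{equation}
We have $c(\eta)=0$ and $c(\mu)=2\beta^2$, and $r$ sends $1,\beta,\beta^2,\beta^3$ to $2,\eta^2,\mu,0$. For $w\in R(G)$,
\begin{equation}\label{cr}
cr(\beta^iw)=\beta^i\big(w+(-1)^i\bar w\big),\qquad r(\beta^i\bar w)=(-1)^ir(\beta^iw).
\end{equation}

\begin{proposition}\label{bott}
With $\partial=r\beta^{-1}$, the following sequence is exact.
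\[\cdots\longrightarrow KR^G_{q-1}(X,\cB)\stackrel{\eta}{\longrightarrow}KR^G_q(X,\cB)\stackrel{c}{\longrightarrow}K^G_q(X,\cB)\stackrel{\partial}{\longrightarrow}KR^G_{q-2}(X,\cB)\longrightarrow\cdots\]
\end{proposition}

\begin{proof}
This is \cite[(3.4)]{At} for spaces and \cite[Theorem 2.16]{Sc} for discrete groups. We recall the argument, in which the group plays no part. Give $\R$ the involution $t\mapsto-t$ and the trivial $G$-action, and apply $KKR^G_q(\mathsf{B},-)$ to the semisplit extension
\[0\longrightarrow C_0(-1,1)\longrightarrow C[-1,1]\longrightarrow C(\{\pm1\})\longrightarrow0.\]
The ideal gives $KR^G_{q-1}(X,\cB)$ by Bott periodicity, and the middle term gives $KR^G_q(X,\cB)$ by homotopy invariance. A Real cycle over $\{\pm1\}$ is determined by the complex cycle over $+1$. So the quotient gives $K^G_q(X,\cB)$, and the map into it is $c$. The other two maps are Kasparov products with non-equivariant classes which do not depend on $G$ or $\mathsf{B}$. These classes are $\eta$ and $\pm r\beta^{-1}$ by the references above.
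\end{proof}

\subsection{The coefficient ring}
For an orbit $O=\{\lambda,\bar\lambda\}$ let $\cK^O\subset\cK$ be spanned by the $\beta^iW_\lambda$ and $\beta^iW_{\bar\lambda}$. The following is the isotypic decomposition of Atiyah and Segal \cite[Section 8]{AS} (see also \cite[Proposition 3.3]{F1}). Its proof is recalled in the Appendix.

\begin{proposition}\label{coefficient}
There is a decomposition $\cR=\bigoplus_O\cR^O$ into graded $KR_*(\pt)$-modules with $c(\cR^O)\subseteq\cK^O$ and $r(\cK^O)\subseteq\cR^O$, as follows.
\begin{enumerate}
\item If $O=\{\lambda\}$, then $\cR^O$ is the free $KR_*(\pt)$-module on a class $W'_\lambda$ of degree $d_\lambda$, and $c(W'_\lambda)=\beta^{d_\lambda/2}W_\lambda$.
\item If $O=\{\nu,\bar\nu\}$ with $\nu\neq\bar\nu$, then $r$ maps $K_*(\pt)\,W_\nu$ isomorphically onto $\cR^O$.
\end{enumerate}
\end{proposition}

Let $d\in\{0,4\}$. By the proposition, the degree $d$ part of each $\cR^O$ is infinite cyclic. Its generator and the image of the generator under $c$ are
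\begin{equation}\label{table}
\begin{array}{lcl}
W'_\lambda\longmapsto\beta^{d/2}W_\lambda&\quad&\text{if }O=\{\lambda\},\ d_\lambda=d,\\[2pt]
\mu W'_\lambda\longmapsto2\beta^{d/2}W_\lambda&&\text{if }O=\{\lambda\},\ d_\lambda\neq d,\\[2pt]
r(\beta^{d/2}W_\nu)\longmapsto\beta^{d/2}(W_\nu+W_{\bar\nu})&&\text{if }O=\{\nu,\bar\nu\},\ \nu\neq\bar\nu.
\end{array}
\end{equation}
In particular $c$ is injective on $\cR_0$ and on $\cR_4$.

\section{The Real loop group and the fundamental DD bundle over $G^-$}\label{bundle}

\subsection{Real positive energy representations}
The level $k$ positive energy representations of the loop group $LG$ are completely reducible. The irreducible ones are the $V_\lambda$, $\lambda\in\Lambda_k^*$, where $V_\lambda$ is characterized by having $W_\lambda$ as its lowest energy subspace \cite[Chapter 9]{PS}. We normalize the lowest energy to be $0$. The $V_\lambda$ form a basis of $R_k(G)$.

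The involution $\sigma_{LG}(\ell)(t)=\sigma_G(\ell(-t))$ changes the sign of the cocycle $\int B(\xi,d\zeta)$. It therefore lifts to an involution of the basic central extension which inverts the central circle, and it reverses rotations. A positive energy representation is \emph{Real} if it carries an anti-unitary involution compatible with this lift. The \emph{Real Verlinde algebra} $RR_k(G)$ is the Grothendieck group of Real representations of level $k$ and finite length, with the product inherited from $R_k(G)$.

\begin{lemma}\label{loop}
The forgetful map $RR_k(G)\to R_k(G)$ is injective. Its image has as a basis the $V_\lambda$ with $d_\lambda=0$, the $2V_\lambda$ with $d_\lambda=4$, and the $V_\nu+V_{\bar\nu}$ with $\nu\in P$.
\end{lemma}

\begin{proof}
Complex conjugation and $\sigma_{LG}$ each reverse both the level and the energy. So $\sigma_{LG}^*\overline{V_\lambda}$ has level $k$ and positive energy. Its lowest energy subspace is $\sigma_G^*\overline{W_\lambda}$, so it is $V_{\bar\lambda}$. If $\bar\lambda=\lambda$, the resulting anti-unitary intertwiner of $V_\lambda$ preserves $W_\lambda$, and hence its square is $1$ or $-1$ according as $d_\lambda$ is $0$ or $4$. By Schur's lemma, a Real structure on $\bigoplus V_\lambda\otimes E_\lambda$ now amounts to a real structure on $E_\lambda$ when $d_\lambda=0$, a quaternionic structure on $E_\lambda$ when $d_\lambda=4$, and an identification $E_{\bar\nu}\cong\overline{E_\nu}$ for $\nu\in P$. The lemma follows.
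\end{proof}

\subsection{The twist}
\begin{definition}\label{fundamental}
An equivariant Real DD bundle $\cA$ over $G^-$ is \emph{fundamental} if
\begin{enumerate}
\item its underlying complex bundle represents the generator of $H^3_G(G,\Z)$ used in \cite{M}, and
\item its fiber over $e$ is the algebra $\mathbb{K}(\cH)$ of compact operators on a Real $G$-Hilbert space $\cH$.
\end{enumerate}
\end{definition}

These are the only properties of the bundle of \cite[Section 4]{F2} that we use. Condition (2) is what makes the pushforward from $e$ a map of degree $0$.

Such a bundle is easy to write down, following the path model in \cite[Section 3]{M}. Let $\mathcal{P}$ be the space of smooth maps $f\colon\R\to G$ for which $f(t+1)f(t)^{-1}$ is constant. Taking this constant makes $\mathcal{P}$ a principal $LG$-bundle over $G$, equivariant for left multiplication by $G$. Let $\cH$ be the level one representation $V_0$ or its conjugate, whichever gives the sign in (1). It has a Real structure $J$ by Lemma \ref{loop}. Put $\cA=\mathcal{P}\times_{LG}\mathbb{K}(\cH)$. The involution $[f(t),F]\mapsto[\sigma_G(f(-t)),JFJ^{-1}]$ covers $a_G$, and the constant path $e$ identifies the fiber over $e$ with $\mathbb{K}(\cH)$.

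From now on $\cA$ is any fundamental bundle, and
\[\cB=\cA^{k+\cox},\qquad M=KR^G_*(G^-,\cB),\qquad M^\C=K^G_*(G,\cB).\]
By (2), evaluation at $e$ represents the sections of $\cB$ by compact operators on a Real $G$-Hilbert space. This defines a class $[e]\in M_0$. The pushforwards along $\iota\colon\{e\}\to G$ are
\[\iota^\R_*\colon\cR\to M,\quad a\mapsto a[e],\qquad\qquad\iota_*\colon\cK\to M^\C,\quad w\mapsto w\,c[e].\]
They commute with $\eta$, $\beta$, $c$ and $r$. The kernel $RI_k$ of $\iota_*^\R$ is a graded ideal, the \emph{Real Verlinde ideal}.

\section{The Freed-Hopkins-Teleman Theorem in the Real context}\label{main}

\subsection{The complex theorem}
\begin{theorem}[\cite{FHT1}, \cite{FHT3}, \cite{M}]\label{FHT}
With the Pontryagin product, $M^\C$ is the ring $R_k(G)[\beta]$. The map $\iota_*$ is a surjective ring homomorphism with kernel $I_k[\beta]$, and $\iota_*(W_\lambda)=V_\lambda$ for $\lambda\in\Lambda_k^*$.
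\end{theorem}

In Section \ref{idealsection} we also use the standard fact that $\iota_*$ sends every $W_\lambda$ to $0$ or to $\pm V_\nu$ for some $\nu\in\Lambda_k^*$ (cf. \cite[Part III]{Be}). It follows from the Weyl character formula on moving $\lambda+\rho$ into the level $k+\cox$ alcove by the affine Weyl group.

\subsection{A comparison lemma}
\begin{lemma}[cf. {\cite[Lemma 3.1]{Sc}}]\label{chase}
Consider a commutative diagram of abelian groups with exact rows
\[\begin{CD}
N@>\eta>>N@>c>>N^\C@>\partial>>N@>\eta>>N\\
@VfVV@VfVV@VgVV@VfVV@VfVV\\
M@>\eta>>M@>c>>M^\C@>\partial>>M@>\eta>>M
\end{CD}\]
in which $\eta$ is nilpotent on $N$ and on $M$. If $g$ is bijective, so is $f$.
\end{lemma}

\begin{proof}
Suppose that $\eta x=f(a)$. Then $g(ca)=c\eta x=0$, so $ca=0$ and $a=\eta a'$ for some $a'$. Now $\eta(x-fa')=0$, so $x-fa'=\partial g(w)=f(\partial w)$ for some $w$. Thus $x$ is in the image of $f$. This shows that $\eta$ is injective on $\operatorname{coker}f$. Since it is also nilpotent, $f$ is onto.

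Suppose that $f(a)=0$ and $\eta a=0$. Then $a=\partial w$ with $\partial g(w)=0$. Since $f$ is onto, $g(w)=cf(a')=g(ca')$ for some $a'$. So $w=ca'$ and $a=\partial ca'=0$. Thus $\eta$ is injective on $\ker f$, and $\ker f=0$.
\end{proof}

\subsection{The module structure of $KR^G_*(G^-,\cA^{k+\cox})$}
The set $\Lambda_k^*$ is a union of orbits, so we may put
\[N=\bigoplus_{O\subseteq\Lambda_k^*}\cR^O,\qquad N^\C=\bigoplus_{O\subseteq\Lambda_k^*}\cK^O.\]
For $\lambda=\bar\lambda\in\Lambda_k^*$ let $V'_\lambda=\iota_*^\R(W'_\lambda)$. It has degree $d_\lambda$, and $c(V'_\lambda)=\beta^{d_\lambda/2}V_\lambda$.

\begin{theorem}\label{module}
The map $\iota_*^\R$ restricts to an isomorphism $N\to M$. Hence $\iota^\R_*$ is onto, $\cR=N\oplus RI_k$, and
\[KR^G_*(G^-,\cA^{k+\cox})=\bigoplus_{\lambda=\bar\lambda\in\Lambda_k^*}KR_*(\pt)\,V'_\lambda\ \oplus\ \bigoplus_{\nu\in P}r\big(K_*(\pt)\,V_\nu\big).\]
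Each summand of the first kind is free of rank one over $KR_*(\pt)$, and $r$ is injective on each $K_*(\pt)\,V_\nu$.
\end{theorem}

\begin{proof}
The maps $\eta$, $c$ and $\partial=r\beta^{-1}$ respect the decompositions of $\cR$ and $\cK$ by orbits. So $N$ and $N^\C$ form a direct summand of the Bott sequence of a point, and this summand is exact. The pushforwards map it to the Bott sequence of $(G^-,\cB)$. By Theorem \ref{FHT}, $\iota_*\colon N^\C\to M^\C$ is bijective. As $\eta^3=0$, Lemma \ref{chase} shows that $\iota_*^\R\colon N\to M$ is bijective. The displayed formula is then Proposition \ref{coefficient}.
\end{proof}

In particular, (\ref{table}) with $V$ in place of $W$ gives bases of $M_0$ and $M_4$, and $c$ is injective on these two groups.

\subsection{The modified Pontryagin product}
By Theorem \ref{module}, $M=\cR/RI_k$ is a graded ring. We denote its product by $x\cdot y$, and use the same notation for the fusion product on $M^\C$. Lifting all classes to the point and applying (\ref{projection}), we get
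\begin{equation}\label{rules}
c(x\cdot y)=c(x)\cdot c(y),\qquad r(z)\cdot y=r(z\cdot c(y)),\qquad x\cdot r(z)=r(c(x)\cdot z).
\end{equation}

We now compare this with Fok's product. He lets $G^-\times G^-_{\Ad}$ be $G\times G$ with the involution
\[(g_1,g_2)\longmapsto\big(a_G(g_1),\,a_G(g_1g_2g_1^{-1})\big),\]
for which the multiplication $m$ is a Real $G$-map to $G^-$. We twist this space by $m^*\cB$. As a complex twist, $m^*\cB$ is Morita isomorphic to $\pi_1^*\cB\otimes\pi_2^*\cB$, in a unique way since $H^2_G(G\times G,\Z)=0$. So the complex cross product takes values in $K^G_*(G\times G,m^*\cB)$, and $m_*(z\times z')=z\cdot z'$.

\begin{definition}\label{cross}
A \emph{Real cross product} is a graded $KR_*(\pt)$-bilinear map
\[\times\colon M\times M\longrightarrow KR^G_*(G^-\times G^-_{\Ad},m^*\cB)\]
such that
\[c(x\times y)=c(x)\times c(y),\qquad r(z)\times y=r(z\times c(y)),\qquad x\times r(z)=r(c(x)\times z)\]
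whenever $x$, $y$ are among the module generators $V'_\lambda$, $r(\beta^iV_\nu)$ of Theorem \ref{module}, and $z=\beta^jV_\gamma$ with $\gamma\in P$. The associated \emph{modified Pontryagin product} is $m_*(x\times y)$.
\end{definition}

These are the rules by which the product is computed in \cite[proof of Theorem 5.12]{F2}. Fok specifies $x\times y$ on generators by pushing forward the fundamental class of a product of conjugacy classes. The first rule holds for his classes because complex fundamental classes are multiplicative. In the other two, one factor is a pair of conjugacy classes exchanged by $a_G$. The product space then consists of two pieces exchanged by the involution, and a Real class on it is the realification of its restriction to one piece. The next proposition shows that nothing more about the construction is needed.

\begin{proposition}\label{product}
Real cross products exist, and each of them satisfies $m_*(x\times y)=x\cdot y$.
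\end{proposition}

\begin{proof}
The map $j(g)=(e,g)$ is a Real $G$-map $G^-\to G^-\times G^-_{\Ad}$ with $mj=\mathrm{Id}$. In complex $K$-homology we have $z\times z'=j_*(z\cdot z')$. Indeed, if $z=\iota_*w$ and $z'=\iota_*w'$, then both sides are the pushforward of $ww'$ from $(e,e)$; the Morita trivialization at that point is unique because $G$ has no nontrivial characters. Applying $j_*$ to (\ref{rules}) now shows that $x\times y=j_*(x\cdot y)$ is a Real cross product.

Given any Real cross product, both $m_*(x\times y)$ and $x\cdot y$ are bilinear and obey (\ref{rules}) on generators. They therefore agree when one argument is $r(\beta^iV_\nu)$. On a pair $V'_\lambda$, $V'_\gamma$ their values have the same image under $c$ and lie in degree $0$ or $4$, where $c$ is injective. So they agree on all pairs of generators.
\end{proof}

\begin{theorem}\label{ring}
With the modified Pontryagin product, $KR^G_*(G^-,\cA^{k+\cox})$ is the quotient ring $\cR/RI_k$, and the products of its generators are given by the fusion product as follows. Write $V_\lambda\cdot V_\gamma=\sum_\nu n^\nu V_\nu$, and let $d\in\{0,4\}$ be congruent to $d_\lambda+d_\gamma$ modulo $8$. Then
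\begin{align*}
V'_\lambda\cdot V'_\gamma&=\sum_{\nu=\bar\nu,\ d_\nu=d}n^\nu V'_\nu+\sum_{\nu=\bar\nu,\ d_\nu\neq d}\frac{n^\nu}{2}\,\mu V'_\nu+\sum_{\nu\in P}n^\nu\,r(\beta^{d/2}V_\nu),\\
V'_\lambda\cdot r(\beta^iV_\nu)&=r\big(\beta^{i+d_\lambda/2}\,V_\lambda\cdot V_\nu\big),\\
r(\beta^iV_\nu)\cdot r(\beta^jV_{\nu'})&=r\big(\beta^{i+j}\,V_\nu\cdot(V_{\nu'}+(-1)^jV_{\bar\nu'})\big).
\end{align*}
Moreover $KR^G_0(G^-,\cA^{k+\cox})$ is isomorphic as a ring to $RR_k(G)$.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{product}. The last two formulas follow from (\ref{rules}) and (\ref{cr}). For the first formula, expand $V'_\lambda\cdot V'_\gamma$ in the basis (\ref{table}) of $M_d$, apply $c$, and compare coefficients with $\beta^{d/2}V_\lambda\cdot V_\gamma$. This also shows that the $n^\nu$ in the second sum are even. Finally, $c\colon M_0\to R_k(G)$ is an injective ring homomorphism, and its image is $RR_k(G)$ by (\ref{table}) and Lemma \ref{loop}.
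\end{proof}

\subsection{The Real Verlinde ideal}\label{idealsection}
Since $c$ is injective on $M_0$ and $M_4$, a class $a\in\cR_0\cup\cR_4$ lies in $RI_k$ if and only if $c(a)\in I_k[\beta]$. We denote the set of these classes by $c^{-1}(I_k)$. Since $\iota_*^\R r=r\iota_*$, we also have $r(I_k[\beta])\subseteq RI_k$.

For each dominant weight $\lambda=\bar\lambda$ put
\[u_\lambda=\begin{cases}W'_\lambda&\text{if }\iota_*W_\lambda=0,\\ W'_\lambda\mp W'_\nu&\text{if }\iota_*W_\lambda=\pm V_\nu.\end{cases}\]
In the second case $\beta^{d_\lambda/2}V_\nu$ lies in $c(M_{d_\lambda})$, so (\ref{table}) forces $\bar\nu=\nu$ and $d_\nu=d_\lambda$. Thus $u_\lambda$ is defined, and it lies in $c^{-1}(I_k)$.

Let $\omega_1,\bar\omega_1,\dots,\omega_p,\bar\omega_p$ be the fundamental representations of complex type. Let $S$ be the set of the $2^p$ square-free monomials in $\omega_1,\dots,\omega_p$, including $1$. The monoid of dominant weights with $\lambda=\bar\lambda$ is generated by the fundamental weights $\varpi=\bar\varpi$ and the sums $\varpi+\bar\varpi$ of the remaining ones. Let $b$ be the largest level of these generators.

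\begin{theorem}\label{ideal}
Let $I_k=(\chi_1,\dots,\chi_m)$, where $\bar\chi_j=\chi_j$ for $j\leq n$. The kernel $RI_k$ of the surjection $\iota_*^\R\colon KR^G_*(\pt)\to KR^G_*(G^-,\cA^{k+\cox})$ has the following descriptions.
\begin{enumerate}
\item $RI_k=\big(c^{-1}(I_k),\ r(\beta I_k),\ r(\beta^3I_k)\big)$.
\item For $j\leq n$ one can write $\chi_j=c(\chi'_j)+\beta^2c(\chi''_j)$ with $\chi'_j,\chi''_j\in c^{-1}(I_k)$ of degrees $0$ and $4$. For any such choice, $RI_k$ is generated by the finitely many classes
\[\chi'_j,\ \chi''_j\quad(j\leq n),\qquad r(\beta^i\tau\chi_l)\quad(l>n,\ \tau\in S,\ 0\leq i\leq3),\]
\[u_\lambda\quad(\lambda=\bar\lambda,\ k<|\lambda|\leq k+b).\]
\item If $G$ has no representation of complex type, then $W_\lambda\mapsto W'_\lambda$ defines a ring isomorphism $s$ from $R(G)$ onto a subring of $\cR$, and $RI_k=(s(I_k))=(s(\chi_1),\dots,s(\chi_m))$.
\end{enumerate}
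\end{theorem}

\begin{proof}
Since $\cR=N\oplus RI_k$, a $KR_*(\pt)$-submodule $Q\subseteq RI_k$ equals $RI_k$ as soon as $N+Q=\cR$. If $Q$ contains $r(I_k[\beta])$, then $N+Q$ contains $r(\cK)$, because $\cK=N^\C\oplus I_k[\beta]$. By Proposition \ref{coefficient} it then suffices to show that $N+Q$ contains every $W'_\lambda$. In each part, let $Q\subseteq RI_k$ be the ideal generated by the listed classes.

(1) For even $i$ we have $r(\beta^iI_k)\subseteq c^{-1}(I_k)$, so $Q$ contains $r(I_k[\beta])$. Also $u_\lambda\in Q$ and $W'_\lambda-u_\lambda\in N$.

(2) Let $j\leq n$. As $\bar\chi_j=\chi_j$, (\ref{table}) gives $\chi_j=c(a')+\beta^2c(a'')$ with $a'\in\cR_0$ and $a''\in\cR_4$. Replace $a'$ and $a''$ by their components in $RI_k$. The right side changes by an element of $N^\C\cap I_k[\beta]=0$, so we obtain $\chi'_j$ and $\chi''_j$. For $w\in\cK$ we then have $r(w\chi_j)=r(w)\chi'_j+r(\beta^2w)\chi''_j\in Q$.

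Now let $l>n$. The ring $c(\cR)$ contains $\omega_t+\bar\omega_t$ and $\omega_t\bar\omega_t$, the latter because swapping the factors is a Real structure on $\omega_t\otimes\bar\omega_t$. Up to a power of $\beta$ it also contains the other fundamental representations. The ring $R(G)$ is generated by the fundamental representations, and
\[\bar\omega_t=(\omega_t+\bar\omega_t)-\omega_t,\qquad\omega_t^2=(\omega_t+\bar\omega_t)\omega_t-\omega_t\bar\omega_t.\]
Hence the $\beta^i\tau$ with $\tau\in S$ generate $\cK$ as a $c(\cR)$-module. By (\ref{projection}), $r(\cK\chi_l)\subseteq Q$. So $Q$ contains $r(I_k[\beta])$.

We prove $W'_\lambda\in N+Q$ by induction, ordering dominant weights first by level and then by dominance. This is clear if $|\lambda|\leq k$. Otherwise, removing generators of the monoid one at a time, write $\lambda=\lambda_1+\lambda_2$ with $\lambda_1$, $\lambda_2$ in the monoid and $k<|\lambda_1|\leq k+b$. The class $W'_{\lambda_2}u_{\lambda_1}\in Q$ has degree $0$ or $4$. Up to a power of $\beta$, its image under $c$ is $W_\lambda$ plus a combination of $W_\nu$ with $\nu$ preceding $\lambda$. Indeed, $W_{\lambda_2}W_{\lambda_1}$ has this form, and the second term of $u_{\lambda_1}$ contributes only constituents of level at most $|\lambda_2|+k<|\lambda|$. By (\ref{table}), the component of $W'_{\lambda_2}u_{\lambda_1}$ in $\cR^{\{\lambda\}}$ is $W'_\lambda$. Every other nonzero component lies in $r(\cK)$ or in some $\cR^{\{\nu\}}$ with $\nu$ preceding $\lambda$, and hence in $N+Q$. So $W'_\lambda\in N+Q$.

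(3) The map $s$ is an injective ring homomorphism by Lemma \ref{types} below, so the two ideals in the statement coincide. The group $I_k$ is spanned by the elements $W_\lambda$ with $\iota_*W_\lambda=0$ and the elements $W_\lambda\mp W_\nu$ with $\iota_*W_\lambda=\pm V_\nu$. Thus $s(I_k)$ is spanned by the $u_\lambda$, and $Q\subseteq RI_k$. Here the $W'_\lambda$ alone generate $\cR$ over $KR_*(\pt)$, so $N+Q=\cR$.
\end{proof}

\begin{remark}\label{correction}
The formula in (1) is that of \cite[Theorem 5.15]{F2}, but there $c^{-1}(I_k)$ is taken in the subgroup $\widetilde{R}\subseteq\cR_0\oplus\cR_4$ spanned by the $W'_\lambda$ and the $r(W_\nu)$ of complex type. It has to be taken in $\cR_0\cup\cR_4$, as above. The second list in that theorem consists of lifts to $\widetilde{R}$ of the $\chi_j$ and of the $\tau\chi_l+\bar\tau\bar\chi_l$, together with the $r(\beta^i\tau\chi_l)$ for $i=1,3$, where $\tau$ runs over a somewhat larger set of monomials than $S$. It omits the case $i=2$ and the classes $u_\lambda$. The following example shows that the changes are necessary.
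\end{remark}

\begin{example}\label{counter}
Let $G=SU(3)$, $\sigma_G=\mathrm{Id}$ and $k=0$. Then $R(G)=\Z[x,y]$ with $\bar x=y$, and $I_0=(x,y)$. There are no representations of quaternionic type, so $\widetilde{R}=\cR_0$.

By Proposition \ref{coefficient} and (\ref{cr}), $c$ maps every class of nonzero degree into $\mathfrak{m}[\beta]$, where $\mathfrak{m}=(2,x,y)$. Consider an ideal generated by classes in $RI_0$ of degrees $0$, $2$ and $6$. Its degree $4$ part is mapped by $c$ into $\beta^2\mathfrak{m}I_0$. So it does not contain $r(\beta^2x)\in RI_0$, whose image is $\beta^2(x+y)$. Thus (1) fails if $c^{-1}(I_0)$ is taken in $\widetilde{R}$.

For the generators $x$ and $y$ we have $n=0$. Every class in Fok's second list then lies in the ideal $r(\cK)$, as do the missing classes with $i=2$. This ideal is annihilated by $\eta$. But $xy=1+W_{\alpha_{\max}}$, so $u_{\alpha_{\max}}=W'_{\alpha_{\max}}+1$ lies in $RI_0$, and $\eta u_{\alpha_{\max}}\neq0$. Thus the $u_\lambda$ cannot be left out of (2). The same argument works at every level, after each generator $\chi=\bar\chi$ of $I_k$ is replaced by the pair $x\chi$, $(1+x)\chi$.
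\end{example}

\appendix
\section{Real representations}

\begin{proof}[Proof of Proposition \ref{coefficient}]
The groups $\cR_q=KR_G^{-q}(\pt)$ are computed from Real $G$-vector bundles over spheres on which $G$ acts trivially. Such a bundle splits canonically as $\bigoplus_\lambda W_\lambda\otimes E_\lambda$, and its Real structure carries the $\lambda$-summand to the $\bar\lambda$-summand. This gives the decomposition by orbits, and $c$, $r$ and the action of $KR_*(\pt)$ respect it.

If $\nu\neq\bar\nu$, the part belonging to $\{\nu,\bar\nu\}$ is the realification of $W_\nu\otimes E_\nu$, where $E_\nu$ is an arbitrary complex bundle. This gives (2). If $\lambda=\bar\lambda$, the Real structure on $W_\lambda\otimes E_\lambda$ is $J\otimes J'$ for a unique anti-linear map $J'$, whose square has the same sign as $J^2$. So $\cR^{\{\lambda\}}$ is $KO_*(\pt)$ if $d_\lambda=0$ and $KSp_*(\pt)$ if $d_\lambda=4$. By Bott periodicity, $KSp_*(\pt)$ is free over $KO_*(\pt)=KR_*(\pt)$ on a class of degree $4$ with complexification $\beta^2$. This gives (1).
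\end{proof}

\begin{lemma}\label{types}
If $G$ has no representation of complex type, then $W_\lambda\mapsto W'_\lambda$ is a ring homomorphism $R(G)\to\cR$.
\end{lemma}

\begin{proof}
Let $\theta$ be the involution of $G$ given by a split real form of its complexification. Every $W_\lambda$ is defined over $\R$ for that form, so it has an anti-linear involution $J_\theta$ with $J_\theta g=\theta(g)J_\theta$. By hypothesis $\sigma_G\theta$ fixes every irreducible character, so $\sigma_G=\Ad_h\circ\theta$ for some $h\in G$. Since $\sigma_G^2=\mathrm{Id}$, the element $z=h\theta(h)$ is central. We may take $J=hJ_\theta$, and then $J^2=z$. So the type of $W_\lambda$ is the sign by which $z$ acts. Hence every constituent $W_\nu$ of $W_\lambda\otimes W_\gamma$ has $d_\nu\equiv d_\lambda+d_\gamma$ modulo $8$. By (\ref{table}), $W'_\lambda W'_\gamma$ is the sum of the corresponding $W'_\nu$, with the same multiplicities.
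\end{proof}

\end{document}
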